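# Counting the crests of colliding Boussinesq solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the crests of the multi-soliton solutions of the Boussinesq equation. For two solitons we prove that there are never more than two crests, and we give both borders between the three collision scenarios in closed form, at all amplitudes. For more solitons the crests can outnumber the solitons: three solitons can form four crests, and $N$ solitons can form $2N-2$. This happens at arbitrarily small amplitude, and also, at large amplitude, when all solitons move in the same direction.

## 1. Introduction

When solitary waves meet in a shallow channel, the simplest feature to record is the number of crests, that is, of local maxima. For two solitons of the Korteweg–de Vries (KdV) equation, Lax [1] found three scenarios, separated by the amplitude ratios $(3+\sqrt5)/2$ and $3$. Similar scenarios have been seen in experiments and computations for other models [2–5].

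Fenyvesi and Bene [6] found them in the Boussinesq equation. In their terminology, the number of crests evolves as follows.

- Type I: always $2$.
- Type II.a: $2\to1\to2\to1\to2$.
- Type II.b: $2\to1\to2$.

They also found that head-on collisions are of Type II.b. Their list is inferred from the possible shapes of a plane curve, and the borders are given as implicit conditions.

These results suggest that $N$ solitons form at most $N$ crests. Such a bound does hold for any sum of $N$ Lorentzian humps [7, 8]. In the present paper we show that it fails for Boussinesq solitons as soon as $N\ge3$. We prove the following.

**(A)** Two solitons never form more than two crests. The type of their collision is decided by two explicit algebraic curves, Eqs. (16) and (17).

**(B)** For every $N\ge3$ there is an $N$-soliton solution with at least $2N-2$ crests at some instant. It can be chosen with arbitrarily small amplitude. Alternatively, it can be chosen with all solitons moving in the same direction.

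**(C)** No $N$-soliton solution has more than $2^N-1$ crests.

## 2. General properties of the $N$-soliton solution

The dimensionless Boussinesq equation is
$$\eta_{tt}-\eta_{xx}-3(\eta^2)_{xx}-\eta_{xxxx}=0 .$$
Its $N$-soliton solutions are [9]
$$\eta=2\,\partial_x^2\ln\tau,\qquad \tau=\sum_{I\subset\{1,\dots,N\}}\ \prod_{\substack{i,j\in I\\ i<j}}A_{ij}\prod_{j\in I}p_j,\qquad p_j=e^{2k_j(x-c_jt-x_j)},\tag{1}$$
where
$$c_j=\pm\sqrt{1+4k_j^2},\qquad A_{ij}=\frac{(k_i-k_j)^2+\frac1{12}(c_i-c_j)^2}{(k_i+k_j)^2+\frac1{12}(c_i-c_j)^2}.\tag{2}$$
The wave numbers $k_j>0$ and the positions $x_j$ are arbitrary, and the velocities $c_j$ are distinct.

At a fixed time, $\tau$ is a finite sum of exponentials $e^{\lambda x}$ with positive coefficients. Let $Z$ be the number of real zeros of $\eta_x$, counted with multiplicity. We need four properties.

**1.** The terms of $\tau$, divided by $\tau$, form a probability distribution for the exponent $\lambda$. Its cumulants are $C_n=\partial_x^n\ln\tau$, so $\eta_x=2C_3$.

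If one exponent $\lambda_0$ has probability close to one, then $C_4=(1+o(1))\,\mathrm E(\lambda-\lambda_0)^4>0$. This is the case as $x\to\pm\infty$, where also $C_3\to0$. Hence $\eta_x$ is positive far to the left and negative far to the right. Thus $Z$ is odd, and there are at most $(Z+1)/2$ crests, with equality if all zeros are simple.

**2.** Multiply each term of $\tau$ by $e^{\lambda^2y}$. If $y_0<y_1$, then $Z$ at $y_1$ is at most the number of sign changes of $\eta_x$ at $y_0$.

Indeed, $\tau_y=\tau_{xx}$, and therefore
$$\partial_yC_3=\partial_x^2C_3+2C_1\,\partial_xC_3+6C_2\,C_3 .$$
We apply Sturm's theorem [10, 11]. It concerns an analytic solution of such a linear parabolic equation in a rectangle, not vanishing on the lateral sides. It states that the number of zeros, counted with multiplicity, is at most the number of sign changes at any earlier time. By property 1, a wide enough rectangle contains all the zeros. The heat equation is used in a similar way to count the modes of Gaussian mixtures [12].

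**3.** If $\tau$ has $n$ distinct exponents, there are at most $n-1$ crests. Since $n\le2^N$, this proves (C).

By property 2 it suffices to let $y\to-\infty$. The exponents then dominate one after another as $x$ increases, and the $n-1$ crossover points move infinitely far apart. In a window of large fixed length around a crossover, $C_3$ converges with its derivatives to the $C_3$ of a two-term sum. The latter has a single zero, which is simple.

Outside the windows one exponent dominates, so $C_4>0$. This allows at most one zero in each of the $n-2$ bounded gaps, and none in the two unbounded ones. Thus $Z\le2n-3$.

**4.** Let $N=2$, $k_1<k_2$ and $A=A_{12}$. Put
$$s=k_1+k_2,\quad d=k_2-k_1,\quad S=s^2,\quad D=d^2,\quad \sigma=S+D,\quad \Delta=S-D .$$
Up to a factor that does not affect $\eta$,
$$\tau=\sqrt A\cosh\alpha+\cosh\beta,\qquad \alpha=\tfrac12\ln(Ap_1p_2),\quad \beta=\tfrac12\ln(p_2/p_1).\tag{3}$$
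The exponents are now $\pm s$ and $\pm d$. The quantity $\theta=\beta/d-\alpha/s$ is independent of $x$, and
$$\frac{d\theta}{dt}=\frac{2k_1k_2(c_1-c_2)}{sd}\ne0,\tag{4}$$
so we may use it as the time. The solution is invariant under $(\alpha,\beta)\to(-\alpha,-\beta)$. For large $|\theta|$ there are two distant crossovers, and the argument of property 3 gives $Z=3$.

The collision depends only on
$$\kappa=\frac{k_2}{k_1}\qquad\text{and}\qquad B=\frac{AS}{D}.$$
By (2) we have $B>1$, while $B=1$ gives the KdV two-soliton profile. The flow of property 2 multiplies $B$ by $e^{2\Delta y}$ and keeps $\kappa$ and $\theta$ fixed. We also write $b=(B-1)/(B+1)\in[0,1)$.

## 3. Time evolution of the extrema

We show that for every $B\ge1$ there are thresholds $1<\kappa_-(B)<\kappa_+(B)$ such that the collision (3) is of

- Type I for $\kappa<\kappa_-$,
- Type II.a for $\kappa_-<\kappa<\kappa_+$,
- Type II.b for $\kappa\ge\kappa_+$.

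The number of crests can change only at a multiple zero of $\eta_x$. We first find all such zeros, and then determine their order in time.

**The multiple zeros.** At a multiple zero $C_3=C_4=0$. The distribution of $\lambda$ then has the same first four moments as a Gaussian. Rescale $x$ so that its variance is one; this changes none of $\kappa,B,\alpha,\beta$. Let $m$ be the mean, put $\mu=m^2$, and denote the Gaussian average by $\langle\cdot\rangle$.

The polynomial $P=(\lambda^2-S)(\lambda^2-D)$ vanishes at all four exponents. Hence $\langle P\rangle=0$, that is, $\mu^2+6\mu+3-\sigma(\mu+1)+SD=0$. Define $r$ by the first of the following equations; the other two then follow:
$$\sigma=4+2\mu-r,\qquad SD=\mu^2+1-r(\mu+1),\qquad \Delta^2=(2-r)^2+8+16\mu.\tag{5}$$
The four probabilities are the Gaussian averages of the Lagrange interpolation polynomials:
$$w_{\pm s}=\frac{s(\Delta-2+r)\pm m(\Delta+2+r)}{4s\Delta},\qquad w_{\pm d}=\frac{d(\Delta+2-r)\pm m(\Delta-2-r)}{4d\Delta}.\tag{6}$$
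Since $A=w_sw_{-s}/(w_dw_{-d})$, we have $B=W_s/W_d$, where
$$W_s=S(\Delta-2+r)^2-\mu(\Delta+2+r)^2,\qquad W_d=D(\Delta+2-r)^2-\mu(\Delta-2-r)^2 .$$
Put $Q=r^2-2r+4$. Substituting (5) gives $W_s+W_d=4Q$ and $W_s-W_d=4r\Delta$. Therefore
$$b=\frac{r\Delta}{Q},\qquad 1-b^2=\frac{16(1-r-\mu r^2)}{Q^2},\tag{7}$$
and in particular $0\le r<1$.

Conversely, fix $b\in[0,1)$ and any real $m$. For $0<r<1$ we have
$$\frac{4(1-r)}{Q}<\frac1{1-r}.\tag{8}$$
Logarithmic differentiation then shows that the last expression in (7) decreases strictly from $1$ to $0$ as $r$ grows from $0$. So (7) determines a unique $r$, which is nonincreasing in $\mu$. Define $\sigma$ and $\Delta$ by (5). As $W_s$ and $W_d$ are positive, so are $D$ and the weights (6). These weights give a multiple zero and determine its $\alpha$ and $\beta$.

Thus, for given $\kappa$ and $B$, the multiple zeros correspond one-to-one to the real solutions $m$ of
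$$\frac12\Big(\kappa+\frac1\kappa\Big)=R(\mu),\qquad R=\frac\sigma\Delta=\frac{\Delta^2+24-(r+2)^2}{8\Delta}.\tag{9}$$

At fixed $b$, Eq. (5) shows that $\Delta$ increases to infinity with $\mu$. Eq. (7) gives $\Delta\,dr/d\Delta=-rQ/(4-r^2)$. It follows that
$$\frac{dR}{d\Delta}=-\frac{2J}{(2-r)\Delta^2},\qquad J=1-r-\mu(2-r).\tag{10}$$
Here $J>0$ at $\mu=0$, and $J<0$ for $\mu>1/2$. Where $J=0$, Eq. (7) becomes
$$1-b^2=\frac{16(1-r)^2(2+r)}{(2-r)Q^2}.\tag{11}$$
The right-hand side decreases strictly in $r$, by (8) and the inequality $4/(4-r^2)<1/(1-r)$. Hence $J$ vanishes exactly once, and $R$ falls to a single minimum and then rises to infinity.

Define $\kappa_+$ through (9) by $R(0)$, and $\kappa_-$ by the minimum of $R$. The solutions of (9) are then as follows.

- For $\kappa<\kappa_-$ there are none.
- For $\kappa_-<\kappa<\kappa_+$ there are four, $\pm m_1$ and $\pm m_2$, with $0<m_1<m_2$. We have $J>0$ at $m_1$ and $J<0$ at $m_2$.
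- For $\kappa>\kappa_+$ there are two, $\pm m_2$, with $J<0$.

**What happens at a multiple zero.** Let $z=\lambda-m$, so that $\mathrm Ez^5=C_5$ and $\mathrm Ez^6=C_6+15$. The identities $\mathrm E(zP)=\mathrm E(z^2P)=0$ read
$$C_5+\langle P'\rangle=0,\qquad C_6+4mC_5+\langle P''\rangle=0 .$$
They give
$$C_5=-2m(2+r),\qquad C_6=8\mu(1+r)-4-2r.\tag{12}$$
Varying $\theta$ at fixed $\alpha$ multiplies the weights by $e^{\theta\varphi(\lambda)}$, where $\varphi=\lambda(S-\lambda^2)/\Delta$. Consequently
$$\partial_\theta C_3=\mathrm E\big[\varphi\,(z^3-3z)\big]=-\frac{C_6+3mC_5+6}{\Delta}=-\frac{2J}{\Delta}.\tag{13}$$
For $m\ne0$ and $J\ne0$ the zero is therefore double, and $Z$ jumps by two. If $m>0$, a pair of extrema is created as $\theta$ increases when $J<0$, and destroyed when $J>0$.

**The order in time for $B=1$.** This is Lax's case [1]; we include a short proof. Now $r=0$, $\Delta^2=12+16\mu$ and $W_s=W_d=8$. Eq. (6) gives
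$$\sinh\alpha=\frac{m(\Delta+2)}{\sqrt8},\quad\cosh\alpha=\frac{s(\Delta-2)}{\sqrt8},\quad\sinh\beta=\frac{m(\Delta-2)}{\sqrt8},\quad\cosh\beta=\frac{d(\Delta+2)}{\sqrt8}.\tag{14}$$
Put $\rho=s/d$, so that $s\theta=\rho\beta-\alpha$. Note that $\rho$ is a decreasing function of $R$.

Let $m>0$. Then $\alpha>\beta>0$, and $\cosh\alpha>\cosh\beta$ gives $\rho>(\Delta+2)/(\Delta-2)$. Hence $\sinh\alpha<\rho\sinh\beta<\sinh\rho\beta$, so $\theta>0$.

Differentiating (14) along the family of multiple zeros gives
$$\frac{d\alpha}{d\Delta}=\frac{\Delta+3}{8ms},\qquad\frac{d\beta}{d\Delta}=\frac{\Delta-3}{8md}>0.\tag{15}$$
At $m=0$ we have $\rho=2+\sqrt3$ and $(\Delta+3)/(\Delta-3)=(2+\sqrt3)^2$.

Suppose that $m_1<m_2$ both solve (9), and let $\rho_0$ be their common value of $\rho$. Between them $\rho\ge\rho_0>2+\sqrt3$, so (15) yields
$$\frac{d\alpha}{d\beta}<\frac{(2+\sqrt3)^2}{\rho_0}<\rho_0 .$$
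Thus $\rho_0\beta-\alpha$ is larger at $m_2$, and the two times satisfy $0<\theta_1<\theta_2$.

As $\theta$ decreases from $+\infty$, the number $Z$ therefore drops from $3$ to $1$ at $\theta_2$. It returns to $3$ at $\theta_1$, if that zero exists. Negative $\theta$ follows by symmetry. This proves the classification for $B=1$ and $\kappa\neq\kappa_\pm$. Since sign changes survive small perturbations, $\eta_x$ has at most three of them for every $\kappa$ and $\theta$.

**The order in time for $B>1$.** Properties 2 and 4 now give $Z\le3$ at all times. In particular, two multiple zeros never occur simultaneously. For $\kappa\ne\kappa_\pm$, each of them switches the number of crests between one and two. There are none, four or two such switches, which gives Types I, II.a and II.b respectively.

At $\kappa=\kappa_+$ the zeros $\pm m_1$ merge into one triple zero at $\theta=0$, while $\pm m_2$ behave as before. This is still Type II.b. At $\kappa=\kappa_-$, continuity from Type I gives two crests at all times other than the two instants with a multiple zero.

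## 4. Parameter space

We have $(\kappa^2-1)/(\kappa^2+1)=2sd/\sigma$. Putting $J=0$ in (5) and using (11), we find the border between Types I and II.a:
$$\frac{\kappa_-^2-1}{\kappa_-^2+1}=\frac{2(1-r)\sqrt{5-2r}}{r^2-8r+10},\qquad 1-b^2=\frac{16(1-r)^2(2+r)}{(2-r)(r^2-2r+4)^2}.\tag{16}$$
Putting $\mu=0$ instead, we find the border between Types II.a and II.b:
$$\frac{\kappa_+^2-1}{\kappa_+^2+1}=\frac{2\sqrt{1-r}}{4-r},\qquad 1-b^2=\frac{16(1-r)}{(r^2-2r+4)^2}.\tag{17}$$
In both, $0\le r<1$. The value $r=0$ returns Lax's ratios $\kappa^2=(3+\sqrt5)/2$ and $\kappa^2=3$. All four right-hand sides decrease strictly to zero. Hence both thresholds decrease strictly with $B$ and tend to $1$.

For solitons moving in the same direction, $c_2-c_1=4sd/(c_1+c_2)$, and (2) gives
$$b=\frac{8k_1k_2}{3(c_1+c_2)^2+4(k_1^2+k_2^2)}.$$
At fixed $\kappa$ this increases with the amplitude. Raising the amplitude can therefore change the type only in the order I, II.a, II.b. The crossover $k_1=1$, $k_2\approx1.5791$ shown in [6] is the point $r\approx0.1032$ of (16).

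For solitons moving in opposite directions, $|c_1-c_2|>2s$, so $A>1/4$. On the border (17), however, Eq. (6) gives
$$\sqrt A=\frac{\Delta-2+r}{\Delta+2-r}<\frac12,$$
because $\Delta^2=(2-r)^2+8<9(2-r)^2$. Any point with $\kappa\le\kappa_+(B)$ reaches this border when $A$ is raised, so it has $A<1/4$. Head-on collisions with $k_1\ne k_2$ are thus of Type II.b.

If $k_1=k_2$, then $\beta$ does not depend on $x$, and
$$\eta\propto\frac{\sqrt A+\cosh\alpha\cosh\beta}{(\sqrt A\cosh\alpha+\cosh\beta)^2}.$$
Differentiation with respect to $\cosh\alpha$ shows that there are two crests when $\cosh\beta>2\sqrt A$, and one otherwise. Since $A>1/4$, this is again Type II.b. The proof of (A) is complete.

## 5. Three or more solitons

We now prove (B). A narrow soliton displaces the solitons that lie on one side of it. If it displaces two wide solitons by different amounts, the slope of the wave that they form jumps across it. Where that wave is almost flat, the jump can create a second crest besides the narrow soliton's own.

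**Inserting narrow solitons.** Take $t=0$, $n=N-2$, and a large parameter $K$. Solitons 1 and 2 form the *background*. Their parameters may depend on $K$, but converge as $K\to\infty$, with positive limits for $k_1,k_2,A_{12}$.

The other solitons are labelled $l=1,\dots,n$ and have wave numbers $lK$. We write $a_{jl}$ for the coefficient between background soliton $j$ and narrow soliton $l$, and $a'_{il}$ for that between two narrow solitons. We only assume that $\tau$ has the form (1), that $a_{jl}\to1$, and that the $a'_{il}$ stay between positive constants.

Let $h=K^{-\gamma}$ with $0<\gamma<1$. Choose the positions so that the exponential of narrow soliton $l$ is
$$e^{2lK(x-hX_l)}\Big/\prod_{i<l}a'_{il},\qquad X_1<\dots<X_n .$$
Let $F_l(x)$ be the slope $\eta_x$ of the background alone, after each $x_j$ has been increased by
$$\delta_j^{(l)}=-\frac1{2k_j}\sum_{i\le l}\ln a_{ji}.\tag{18}$$

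Group the terms of (1) by the set of narrow solitons that they contain. Each group is an exponential times a displaced background $\tau$-function. Near $x=0$ the logarithm of that function is bounded, together with its derivatives.

At $x=hX$ with fixed $X\in(X_l,X_{l+1})$, the group $\{1,\dots,l\}$ exceeds all others by a factor $e^{cKh}$ for some $c>0$. Here $X_0=-\infty$ and $X_{n+1}=\infty$. Each derivative costs a factor $O(K)$, so
$$\eta_x(hX)=F_l(hX)+O(K^3e^{-cKh}).\tag{19}$$
At $x=hX_l+\xi/(lK)$ with fixed $\xi$, the groups $\{1,\dots,l-1\}$ and $\{1,\dots,l\}$ dominate, and their ratio tends to $e^{2\xi}$. Hence
$$(lK)^{-3}\eta_x\to-4\,\mathrm{sech}^2\xi\,\tanh\xi.\tag{20}$$

These estimates give the following criterion.

*Suppose that, for some $\nu$ and all $X$,*
$$K^\nu F_l(hX)\to G(X)+g_l,\qquad 0=g_0<g_1<\dots<g_n.\tag{21}$$
*Suppose also that $G$ is continuous, that $G\to-\infty$ as $X\to+\infty$, and that $G(X')<0<G(X'')$ for some $X'<X''$. Then the $X_l$ can be chosen so that $\eta$ has at least $2n+2$ crests for large $K$.*

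Indeed, let $X_l$ be the first point beyond $X''$ at which $G=-(g_{l-1}+g_l)/2$. These points increase with $l$. For a small fixed $\zeta>0$, consider the four points
$$h(X_l-\zeta),\qquad hX_l-\frac1{lK},\qquad hX_l+\frac1{lK},\qquad h(X_l+\zeta).$$
By (19)–(21), the signs of $\eta_x$ at these points are $-,+,-,+$ for large $K$.

The signs far to the left, at $hX'$ and at $hX''$ are $+,-,+$. The sign far to the right is $-$. Altogether we obtain $4n+4$ alternating signs beginning with $+$, and so at least $2n+2=2N-2$ crests.

It remains to realize (21).

**Small amplitudes.** Let soliton 1 move to the right and all the others to the left. Replace every $k_j$ by $\varepsilon k_j$, and measure $x$ and the $x_j$ in units of $1/\varepsilon$. As $\varepsilon\to0$, Eq. (2) gives
$$A_{ij}\to\Big(\frac{k_i-k_j}{k_i+k_j}\Big)^2\ \text{ for equal directions},\qquad A_{ij}\to1\ \text{ for opposite directions}.$$
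Finitely many strict inequalities for $\eta_x$ that hold with the limiting coefficients also hold for small $\varepsilon$. It therefore suffices to treat the limit.

In the limit $A_{12}=a_{1l}=1$. The background is $U_1+U_2$, with $U_j=2k_j^2\,\mathrm{sech}^2k_j(x-x_j)$, and (18) becomes
$$\delta_1^{(l)}=0,\qquad\delta_2^{(l)}=\frac2K\sum_{i\le l}\frac1i+O(K^{-3}).$$

Put $T_j=-\tanh k_jx_j$. Omitting the index, we have at $x=0$
$$U'=-4k^3T(1-T^2),\qquad U''=-4k^4(1-T^2)(1-3T^2),\qquad U'''=16k^5T(1-T^2)(2-3T^2).$$
Choose $T_1=\sqrt{2/3}$, $T_2\in(-1/\sqrt3,0)$ and $k_j=T_j/(3T_j^2-1)>0$. Then $U_j''=-U_j'$, and
$$U_1'=-\frac{16}{27},\qquad U_1'''=0,\qquad U_2'=\frac{4T_2^4(1-T_2^2)}{(1-3T_2^2)^3},\qquad U_2'''<0 .$$
On this range $U_2'$ takes every positive value, so we can fix $T_2$ with $U_2'=16/27$. The slope $U_1'+U_2'$ then has a double zero at the origin, and $U_2''=-16/27$.

Finally, increase $x_2$ by $1/K$ and take $h=K^{-1/2}$. Taylor's formula gives
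$$K\,F_l(hX)\to\frac{16}{27}-\frac12|U_2'''(0)|\,X^2+\frac{32}{27}\sum_{i\le l}\frac1i .$$
This is (21), with $G$ a downward parabola that is positive at $X=0$.

We fix a large $K$ and then take $\varepsilon$ as small as we like. Since $\eta$ is twice the variance of $\lambda$, the resulting solution satisfies $0<\eta\le2\varepsilon^2(\sum k_j)^2$ for all $x$ and $t$.

**Solitons moving in the same direction.** Now use the exact coefficients (2), with all $c_j>0$, and fix $k_1$. Place the background's centre of symmetry $\alpha=\beta=0$ at $x=t=0$. There
$$(1+\sqrt A)^2\,C_4=\sqrt A\,(S^2-6SD+D^2)-2AS^2-2D^2 .$$
This is positive for $k_2$ slightly above $k_1$, where $\sqrt A$ is of order $d$. It is negative for large $k_2$. Let $k_2^*$ be its first zero above $k_1$.

At $k_2^*$ the background has a multiple zero with $m=0$ and $J=1-r>0$. By (4), (12) and (13), at that point
$$\eta_{xxx}=0,\qquad\eta_{xxxx}<0,\qquad\eta_{xt}>0.\tag{22}$$
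By continuity we can choose $k_2=k_2(K)\to k_2^*$ so that the background has $\eta_{xx}(0,0)=K^{-4/3}$. By symmetry it also has $\eta_x=\eta_{xxx}=0$ there.

Narrow soliton $l$ has velocity $c=2lK+O(1/K)$. Its contribution to (18) is
$$\frac1{k_j}\,\mathrm{artanh}\frac{2k_jlK}{(lK)^2+k_j^2+\frac1{12}(c-c_j)^2}=\frac3{2lK}+\frac{3c_j}{8(lK)^2}+O(K^{-3}).$$
The first term translates the background, and the second advances its time by $3/(8l^2K^2)$.

Take $h=K^{-2/3}$, so that the translation is negligible compared with $h$. Taylor's formula gives
$$K^2F_l(hX)\to X-\frac16|\eta_{xxxx}|\,X^3+\frac38\,\eta_{xt}\sum_{i\le l}\frac1{i^2},$$
with the derivatives taken from (22). This is again (21), now with a cubic $G$ that changes sign from negative to positive at $X=0$. The proof of (B) is complete.

## 6. Summary and discussion

Two Boussinesq solitons form at most two crests. Their collision is classified by the curves (16) and (17), which extend Lax's two numbers to all amplitudes. The proof uses only the form (3) and the inequality $B\ge1$, so it applies to any two-soliton solution of that form.

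With three or more solitons, the number of solitons no longer bounds the number of crests. If $M(N)$ is the largest number of crests of an $N$-soliton solution, then
$$M(2)=2,\qquad 2N-2\le M(N)\le2^N-1 .$$
The examples are defined by strict inequalities. They therefore occupy open sets of parameters and persist over intervals of time.

The extra crests in our examples are very shallow, and we make no claim that they are easy to observe. The one-directional examples have large amplitude, beyond the range in which the equation describes water waves. The small-amplitude examples rest only on the superposition of a right-going and a left-going KdV wave.

We have not determined $M(N)$ for any $N\ge3$. Neither construction applies to a single KdV equation, and we do not know whether $N$ KdV solitons can form more than $N$ crests.
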